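# Sustainable Thresholds for Single-Qubit Flip Decoding of Quantum Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

The classical `flip` decoder fails on constant-weight errors when it is applied to a quantum code. Scruby and Nemoto found numerically that it can still show a threshold, because later noise dislodges these errors, and asked whether such a threshold can be sustainable. We prove that it can. For products of sufficiently good expanders with check weight $w$, two parallel layers of `flip` per code cycle tolerate phenomenological noise of any rate up to $(1-\varepsilon)/2w$. This gives codes of rate at least $1/5$ on which `flip` protects against both $X$ and $Z$ errors for $e^{\Omega(\sqrt n)}$ cycles. For bounded $w$ the tolerable rate approaches $1/2$. In particular, there are $[\![n,\Theta(\sqrt n),\Theta(\sqrt n)]\!]$ codes with weight-five $Z$ checks whose sustainable $X$ threshold under `flip` exceeds 49%. On these same codes `flip` has no threshold against general local stochastic noise, so the decoder really does rely on the noise. The results need large constant degrees and do not cover the cubic-lattice toric code.

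## 1 Introduction

A decoder reads the violated parity checks of a code and proposes a correction. One of the simplest is `flip` [1], which flips a bit whenever most of its checks are violated. In a quantum code this rule can get stuck. The two halves of a stabiliser have the same syndrome, and no single flip need make progress towards either.

Scruby and Nemoto [2] observed that such errors need not be permanent. They simulated $X$ errors in the 3D toric code with equal qubit and measurement error rates. They found thresholds of about 2.6% for `flip` and 5.5% for a local hybrid of belief propagation and probabilistic `flip`, after 1000 and 500 cycles respectively. They left open whether decoders of this type can have a *sustainable* threshold, one that survives as the number of cycles grows, and whether they work for other low-density parity-check (LDPC) codes. For the same code and noise, non-local decoders reach 7.1% [3] and 9.65% [4], and the optimum is estimated at 11% [5].

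Existing threshold proofs use other decoders. The sweep rule [6] needs a preferred direction in a lattice. Small-set-flip [7, 8] searches the subsets of each stabiliser generator, at a cost exponential in its weight. Gibbs samplers [9] flip single qubits, but their analysis needs detailed balance. Bit flipping has also been adapted to quantum codes by alternating between two blocks of qubits [10] and by adding randomness [11]. We know of no proof of a sustainable threshold for the plain majority rule on a quantum LDPC family of growing distance.

In this work we give one, and so answer both questions of [2]. The idea that noise assists the decoder comes from [2], and the two-block schedule from [10]. We confine errors to an envelope, in the spirit of [12], and count space-time clusters as in [8, 13]. The new step is to show that noise removes stuck errors from the envelope faster than it creates them.

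Section 2 describes the codes, Section 3 states the results, and Section 4 proves the main theorem. Section 5 discusses its limits. Probability estimates and code constructions are in the appendices.

## 2 Hypergraph Product Codes

For $i=1,2$ let $G_i$ be a Tanner graph with *bits* $B_i$ of degree $\Delta_i$ and *constraints* $C_i$ of degree $r_i$. Write $\Gamma$ for neighbourhoods. The hypergraph product [14] is built on the vertices of the Cartesian product of $G_1$ and $G_2$, which we call *cells*. Distances between cells are measured in this product graph. Each cell has a *shadow*, which is a set of $Z$ checks.

| Cell | Belongs to | Shadow |
|---|---|---|
| $X$ generator $(a,b)$ | $B_1\times B_2$ | $\Gamma(a)\times\Gamma(b)$ |
| row qubit $(\alpha,b)$ | $C_1\times B_2$ | $\{\alpha\}\times\Gamma(b)$ |
| column qubit $(a,\beta)$ | $B_1\times C_2$ | $\Gamma(a)\times\{\beta\}$ |
| $Z$ check $(\alpha,\beta)$ | $C_1\times C_2$ | itself |

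The shadow of a qubit $x$ is its set of checks, and $d_x$ denotes their number. Every check has weight $w=r_1+r_2$. The generator $(a,b)$ acts on the rows $(\alpha,b)$ with $\alpha\in\Gamma(a)$ and the columns $(a,\beta)$ with $\beta\in\Gamma(b)$. Each check in its shadow contains exactly one of its rows and one of its columns, which we call *partners* on that check.

There are $n$ qubits. For a set $Y$ of cells, $Q(Y)$ consists of the qubits in $Y$ and the qubits of the generators in $Y$. Two $X$ errors are *equivalent* if they differ by a product of generators.

We call the code **$(\Delta,s_0)$-expanding** if, for both $i$:

- $\Delta\le\Delta_i\le2\Delta$ and $2\le r_i\le2\Delta$;
- $G_i$ has no 4-cycles;
- $|\Gamma(S)|\ge(\Delta_i-\sqrt\Delta)|S|$ for all $S\subseteq B_i$ with $|S|\le s_0$.

The second condition ensures that two qubits share at most one check.

## 3 `flip` and p-`flip`

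### 3.1 Sustainable thresholds

We use the phenomenological noise model. In each cycle every qubit suffers an $X$ error with probability $p$, and every check is then misread with probability $q$, all independently. Both events are called *faults*.

The *working syndrome* is the measured syndrome, adjusted for the flips made so far in the cycle. To *update* a qubit is to flip it if more than half of its checks are violated in the working syndrome, and to leave it alone if fewer than half are. Ties may be settled by any rule independent of future noise. Never flipping gives `flip`, and tossing a coin gives the p-`flip` of [2]. A cycle has the following schedule.

1. Measure the checks once.
2. Update all rows in parallel.
3. Update all columns in parallel.
4. Optionally make further updates, in any order.

Steps 2 and 3 cost $O(\Delta)$ operations per qubit, and nothing is stored between cycles.

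As usual, the experiment ends with one noiseless syndrome. This alone is passed to a polynomial-time readout, described in Section 4.3. Let $p_{\rm fail}(T)$ be the probability that, after $T$ cycles and readout, the remaining error is not a product of generators.

**Theorem 1.** *Fix $0<\varepsilon<1/2$ and $w_0\ge4$, and let $\Delta\ge\Delta_0(\varepsilon,w_0)$. Consider a $(\Delta,s_0)$-expanding code, and suppose that $q\le p$ and that either*

*(i) $p\le(1-\varepsilon)/2w$, or*

*(ii) $w\le w_0$ and $p\le1/2-\varepsilon$.*

*Then, with $s=\lfloor s_0/\Delta^{12}\rfloor$, for every $T\geq1$*

$$p_{\rm fail}(T)\le10\,\Delta\,n\,(T+s)\,2^{-s}.$$

Appendix B constructs families with $s_0=\Theta(\sqrt n)$, which gives the following.

**Corollary 2.** *For every $\varepsilon>0$ and all large enough $\Delta$, there are LDPC families as follows, each with $p_{\rm fail}(T)\le Te^{-\Omega(\sqrt n)}$.*

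*(a) Quantum expander codes of rate at least $1/5$ and distance $\Theta(\sqrt n)$, for both $X$ and $Z$ errors, whenever $q\le p\le(1-\varepsilon)/6\Delta$.*

*(b) $[\![n,\Theta(\sqrt n),\Theta(\sqrt n)]\!]$ codes with weight-five $Z$ checks, for $X$ errors, whenever $q\le p\le1/2-\varepsilon$.*

Part (b) concerns the quantity estimated in [2], the $X$ threshold at $p=q$, but for a different code. The value $1/2$ cannot be improved, since at $p=1/2$ one cycle makes the error uniformly random.

### 3.2 The noise is necessary

Noise is *local stochastic* with parameter $p$ if any $j$ specified faults all occur with probability at most $p^j$. Such noise is allowed to leave stuck errors undisturbed.

**Proposition 3.** *Take the codes of Corollary 2(b) with $\Delta$ even. For every $p>0$ there is local stochastic noise with parameter $p$, and no measurement faults, under which `flip` fails with probability $1-o(1)$ after $O(\sqrt n)$ cycles.*

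*Proof.* In these codes $r_1=3$. The bits and constraints of $G_2$ are the vertices and edges of a connected $\Delta$-regular bipartite graph. Let $\chi\subset C_2$ be a union of $\Delta/2$ disjoint perfect matchings. Fix $a\in B_1$ and a half $U$ of $\Gamma(a)$. For $S\subseteq B_2$ with edge boundary $\partial S$, consider the error

$$E(S)=(U\times S)\ \cup\ \big(\{a\}\times(\partial S\cap\chi)\big).$$

Its syndrome is

$$\big(U\times(\partial S\setminus\chi)\big)\ \cup\ \big((\Gamma(a)\setminus U)\times(\partial S\cap\chi)\big).$$

Every qubit has at most $\Delta/2$ violated checks, so `flip` does nothing. For a single vertex $b$, the error $E(\{b\})$ is half of a generator.

The error $E(B_2)=U\times B_2$ has no syndrome. Since the graph is connected, it is a product of generators only if $U$ lies in the binary span of the sets $\Gamma(a')$, $a'\in B_1$. Suppose this held for every choice of $a$ and $U$. The span would then contain every pair of constraints sharing a bit. Each component of $G_1$ has at least $\Delta$ constraints, so the span would have dimension at least $(1-1/\Delta)|C_1|>|B_1|$, which is impossible. We may therefore choose $E(B_2)$ to be a logical error.

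Start with $S=\emptyset$. In each cycle, with probability $p^\Delta$, the noise adds one vertex to $S$, which takes $\Delta$ faults. Any $j$ specified faults need at least $j/\Delta$ specified cycles to be active, so this noise is local stochastic. After $2|B_2|p^{-\Delta}$ cycles we have $S=B_2$ with probability $1-o(1)$. The readout does nothing to a zero syndrome, so it fails. ∎

## 4 Envelopes and Epochs

Why does independent noise behave so differently? Creating a stuck error takes a fluctuation of probability $e^{-\Omega(\Delta)}$. Removing an exposed one only requires tilting the balance between the two halves of a generator, which takes $o(\Delta)$ faults. We now make this precise.

We assume $p>0$ and $s\ge1$, since otherwise there is nothing to prove. Throughout, $\Delta$ is large in terms of $\varepsilon$ and $w_0$. "Case (ii)" will mean that (ii) holds and (i) does not. Set

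$$\kappa=\lceil\sqrt\Delta\rceil,\qquad h=\lfloor\Delta^{1/10}\rfloor,\qquad\Lambda=h\kappa,\qquad K=h^2\kappa,$$

$$\eta=\min\{1/3,(2\varepsilon)^{w_0}\},\qquad\ell=\lceil9K/\eta\rceil,\qquad\tau=\lceil\Delta^9p^{-\ell}\rceil .$$

Both $K$ and $\ell$ are $\Theta(\Delta^{0.7})$.

### 4.1 Envelopes

A set $Y$ of cells *presses* a cell in the following cases.

- A row $x=(\alpha,b)$ is pressed if, for every $a\in\Gamma(\alpha)$, at least $K$ checks of $x$ lie in shadows of cells of $Y\setminus\{x\}$ whose first coordinate is not $a$.
- A column is pressed under the same condition with the two coordinates exchanged.
- A generator $g$ is pressed if at least $K$ of its qubits lie in $Q(Y\setminus\{g\})$.

Checks are never pressed. Let $P(Y)$ be the set of pressed cells. The map $P$ is monotone, and whether $y\in P(Y)$ depends only on the cells of $Y$ within distance 3 of $y$. We call $Y$ an *envelope* if $P(Y)\subseteq Y$.

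Give generators weight $\Lambda$ and all other cells weight 1. Write $\|Y\|$ for the total weight.

**Lemma 4.** *If $|Y\cup P(Y)|\le s_0$ then $\|P(Y)\|\le(3/h)\|Y\|$.*

*Proof.* Consider the bits of $G_i$ that occur as coordinates in $Y\cup P(Y)$. By expansion and Hall's theorem, each can be made the *owner* of all but $\kappa$ of its constraints, with no constraint owned twice. We say that it *borrows* the other $\kappa$. Let $Y$ contain $n_0$ checks, $n_1$ qubits and $n_2$ generators.

Take a pressed row $x=(\alpha,b)$. Let $a$ be the owner of $\alpha$, or any neighbour of $\alpha$ if it has no owner. If $x$ belongs to a generator $(a',b)\in Y$ with $a'\ne a$, then $a'$ borrows $\alpha$. There are at most $\kappa n_2$ such rows.

Otherwise, $x$ has at least $K-\kappa$ checks $(\alpha,\beta)$ such that $b$ owns $\beta$ and the check lies in the shadow of some $(u,v)\in Y\setminus\{x\}$ with $u\ne a$. Charge each such check to one such cell. The check determines $x$, because $b$ is the owner of $\beta$.

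Here either $u=\alpha$ or $u$ borrows $\alpha$. Also $v\ne b$, since $v=b$ would give either $x$ itself or the case already counted. So either $v=\beta$ or $v$ borrows $\beta$. A check, qubit or generator of $Y$ is therefore charged at most $1$, $\kappa$ or $\kappa^2$ times respectively. The number of pressed rows is at most

$$\kappa n_2+\frac{n_0+\kappa n_1+\kappa^2n_2}{K-\kappa},$$

and the same bound holds for columns.

Say that a generator $(a,b)\in Y\cup P(Y)$ owns its row $(\alpha,b)$ if $a$ owns $\alpha$, and its column $(a,\beta)$ if $b$ owns $\beta$. It owns all but $2\kappa$ of its qubits, and no qubit is owned twice. A pressed generator thus owns at least $K-2\kappa$ qubits that are either cells of $Y$ or belong to a generator of $Y$ that does not own them. So at most $(n_1+2\kappa n_2)/(K-2\kappa)$ generators are pressed.

Adding these bounds and using $K-2\kappa\ge K/2$,

$$\|P(Y)\|\le\Big(\frac2h+\frac4{h^2}\Big)(n_0+n_1)+\Big(\frac2h+\frac4{h^2}+\frac4{h^3}\Big)\Lambda n_2 .$$

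Both coefficients are at most $3/h$ when $h\ge5$. ∎

**Lemma 5.** *Let $x$ be a qubit outside $Q(P(Y))$. At most one generator of $Y$ contains $x$. Call a check of $x$ clear if it lies in the shadow of no cell of $Y$ other than $x$ and that generator. Then fewer than $2K$ checks of $x$ are not clear.*

*Proof.* By symmetry let $x=(\alpha,b)$. As $x$ is not pressed, there is an $a\in\Gamma(\alpha)$ such that cells of $Y\setminus\{x\}$ with first coordinate other than $a$ cover fewer than $K$ checks of $x$. A generator containing $x$ covers all of its checks, so the only possible one in $Y$ is $g=(a,b)$.

If a cell of $Y\setminus\{g\}$ with first coordinate $a$ covers $(\alpha,\beta)$, then the column $(a,\beta)$ of $g$ lies in $Q(Y\setminus\{g\})$. Since $x\notin Q(P(Y))$, the generator $g$ is not pressed. This therefore happens for fewer than $K$ values of $\beta$. ∎

### 4.2 Epochs

Divide time into *epochs* of $\tau$ cycles. Two kinds of rare event can occur in an epoch.

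**Bursts.** The *vicinity* of a qubit $x$ consists of its checks and the other qubits in them. It has $wd_x$ cells, each associated with exactly one check of $x$. When $x$ is updated, a fault of the current cycle in its vicinity is *pending* if it is a measurement fault, or if it is on a qubit not yet updated in that cycle. The faults that count as pending follow one of three *patterns*:

- all faults, in step 2;
- measurement and column faults, in step 3;
- measurement faults only, in step 4.

Put $m_x=\lceil d_x/2-2K\rceil\le\Delta$. In case (i), a *burst centred at $x$* is a set of $m_x$ cells in its vicinity that are all faulty in one cycle. In case (ii), take $m_x$ checks of $x$ that each have an odd number of vicinity faults in one common pattern and cycle. The burst is then the set of all vicinity cells associated with those checks. In both cases a burst has at most $w_0\Delta$ cells.

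In every cycle select a maximal family of disjoint bursts, and call their cells *marked*. Maximality gives the following property in both cases.

> **(B)** At any update of $x$, fewer than $d_x/2-2K$ of its checks have both no marked vicinity cell and an odd number of pending faults.

**Stale generators.** Let $g=(a,b)$ and let $x_0=(\alpha_0,b)$ be one of its rows. For $\beta\in\Gamma(b)$, let $\sigma_\beta$ be the true syndrome of $(\alpha_0,\beta)$ at the start of a cycle. Let $\mu$ be the majority value of the $\sigma_\beta$, with $\mu=0$ in a tie. For a row $x=(\alpha,b)$ of $g$, let $f_{x,\beta}$ be the parity of this cycle's faults on the check $(\alpha,\beta)$ and on its qubits other than $x$.

The cycle is *favourable* for $(g,x_0)$ if every row $x$ of $g$ satisfies

$$\#\{\beta:\ \sigma_\beta+f_{x,\beta}\ne\mu\}<\Delta_2/2-4K. \tag{1}$$

Sums of binary values are taken modulo 2. The generator $g$ is *stale* in an epoch if, for some row $x_0$, no cycle of the epoch is favourable for $(g,x_0)$. These notions are unchanged when the error is replaced by an equivalent one.

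**Lemma 6.** *Let $Y$ be an envelope containing all marked cells of an epoch, and let $S$ be the set of generators stale in that epoch. If the error at the start is supported in $Q(Y)$, then the error at the end is equivalent to one supported in $Q(P(Y)\cup S)$.*

*Proof.* Let $E_x$ denote the current error on $x$. We repeatedly use one fact: if the working syndrome equals $E_x+c$ on more than half of the checks of $x$, then updating $x$ sets $E_x=c$.

Call a qubit outside $Q(P(Y))$ *loose* if it lies in no generator of $Y$. Call it *free in $g$* if it lies in $g\in Y$, which is unique by Lemma 5. All qubits outside $Q(Y)$ are loose.

On a clear check of a loose or free qubit $x$, no vicinity cell is marked. Every other qubit of the check lies outside $Q(Y)$, except for the partner of $x$ when $x$ is free in $g$. That partner lies outside $Q(Y\setminus\{g\})\supseteq Q(P(Y))$, so it is also free in $g$.

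*Step 1: every update leaves a loose qubit error-free.* We use induction over the updates. By the induction hypothesis, a qubit outside $Q(Y)$ is in error exactly when it has a fault not yet followed by an update. So on a clear check of a loose qubit $x$, the working syndrome is $E_x$ plus the number of pending faults. By Lemma 5 and (B), it differs from $E_x$ on fewer than $2K+(d_x/2-2K)=d_x/2$ checks. The update therefore sets $E_x=0$.

*Step 2: a favourable cycle aligns the free rows.* Let $g\in Y\setminus(P(Y)\cup S)$. Its non-free qubits lie in $Q(Y\setminus\{g\})$, so there are fewer than $K$ of them. Hence $g$ has a free row $x_0$, and some cycle is favourable for $(g,x_0)$. Let $E^0$ be the error at the start of that cycle, and put $c_g=E^0_{x_0}+\mu$.

Let $x$ be any free row of $g$. For all but fewer than $4K$ values of $\beta$, the corresponding checks of $x$ and of $x_0$ are both clear. For these values Step 1 gives $\sigma_\beta=E^0_{x_0}+E^0_{(a,\beta)}$. When the rows are updated, the working syndrome on this check of $x$ is therefore

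$$E_x+E^0_{(a,\beta)}+f_{x,\beta}=E_x+c_g+(\sigma_\beta+f_{x,\beta}+\mu).$$

By (1), the working syndrome equals $E_x+c_g$ on more than half of the checks of $x$. Every free row of $g$ is thus set to $c_g$.

*Step 3: every later update of a qubit $x$ free in $g$ sets it to $c_g$.* Again we use induction. On a clear check, the partner of $x$ has value $c_g$ unless it has a pending fault. For the column updates in the favourable cycle this follows from Step 2, and afterwards from the induction hypothesis. The working syndrome on that check is $E_x+c_g$ plus the number of pending faults. The count in Step 1 now applies.

At the end of the epoch, multiply the error by every $g\in Y\setminus(P(Y)\cup S)$ with $c_g=1$. This clears the qubits free in such generators and does not affect loose qubits. What remains lies in $Q(P(Y)\cup S)$. ∎

**Lemma 7.** *There is $c=c(\varepsilon,w_0)>0$ such that the following hold with $\rho=e^{-c\Delta}$.*

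*(a) For any list of $N$ (qubit, epoch) pairs, with repetitions allowed, the probability that distinct selected bursts have these centres and epochs is at most $\rho^N$.*

*(b) Any $N$ distinct (generator, epoch) pairs are all stale with probability at most $\rho^N$.*

The proof is in Appendix A.

### 4.3 Readout

Given the noiseless final syndrome, we continue the process in software and choose the faults ourselves. For a pair $(g,x_0)$, let $J\subset\Gamma(b)$ have size $\ell$ and contain as many $\beta$ with $\sigma_\beta\ne\mu$ as possible.

A *pass* goes through all pairs $(g,x_0)$ in turn. For each pair it simulates steps 1–3 of one cycle. The only faults are on the columns $(a,\beta)$ with $\beta\in J$ and $\sigma_\beta\neq\mu$. The left side of (1) is then at most $\max(0,\Delta_2/2-\ell)$, so the cycle is favourable. It contains no burst, because $\ell<m_x$ for all $x$.

The readout makes $s+1$ passes and outputs the sum of all the flips, including the simulated faults. We attach the first pass to the last noisy epoch, which may be incomplete, and treat each remaining pass as an epoch. Lemma 6 applies to these epochs, and none of them has a stale generator.

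### 4.4 Proof of Theorem 1

Let $M_j$ and $S_j$ be the marked cells and stale generators of epoch $j$. Put $Z_0=\emptyset$. Let $Y_j$ be the smallest envelope containing $M_j\cup Z_{j-1}$, and put

$$Z_j=P(Y_j)\cup S_j .$$

By Lemma 6 and induction, the error after epoch $j$ is equivalent to one supported in $Q(Z_j)$. So decoding succeeds if the final $Z_j$ is empty.

**Items.** Epoch $j$ has three types of *item*.

- Each selected burst is an item located at its centre. It contributes its cells to $Y_j$.
- Each cell of $P(Y_j)$ is a *pressed item*. It contributes itself to $Y_j$ and $Y_{j+1}$.
- Each generator in $S_j$ is a *stale item*. It contributes itself to $Y_{j+1}$.

These contributions make up all of $Y_j$. Since $Y_j$ is obtained by iterating $P$, we can order the items, epoch by epoch, so that each pressed item of epoch $j$ is pressed by the contributions of earlier items to $Y_j$.

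Call two items *adjacent* if their epochs differ by at most 1 and their locations are within distance 5. Pressing has range 3, and a burst lies within distance 2 of its centre. So each pressed item is already pressed by the contributions of earlier adjacent items. The product graph has degree at most $4\Delta$, so each (cell, epoch) position is adjacent to at most $D=\Delta^6$ positions.

**Failure gives a large component.** Suppose the final $Z_j$ is not empty. Then the last epoch has a pressed item. Repeatedly stepping to an earlier adjacent item must lead to a burst or a stale item, and the last $s$ epochs contain neither. So some connected component has at least $s$ items.

Add the items one at a time in order, and stop when a component $\mathcal C$ first has at least $s$ items. Items at the same position are adjacent, so one addition merges at most $D$ components. The size $N$ of $\mathcal C$ therefore satisfies $s\le N\le Ds$.

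**The component contains many rare events.** Let $\mathcal C$ contain $N_b$ bursts and $N_s$ stale items, and let its pressed items have total weight $W$. Let $X_j$ be the set of cells that $\mathcal C$ contributes to $Y_j$. The pressed items of $\mathcal C$ in epoch $j$ lie in $P(X_j)$.

We have $|X_j|\le w_0\Delta Ds\le\Delta^8s$. A ball of radius 3 has at most $\Delta^4$ cells, so $|X_j\cup P(X_j)|\le\Delta^{12}s\le s_0$. Lemma 4 now gives

$$W\le\frac3h\sum_j\|X_j\|\le\frac3h\Big(w_0\Delta(N_b+N_s)+2W\Big).$$

For $h\ge12$ it follows that $W\le(6w_0\Delta/h)(N_b+N_s)$. Hence

$$N\le\frac{7w_0\Delta}{h}(N_b+N_s). \tag{2}$$

**Counting.** Describe $\mathcal C$ by a rooted plane spanning tree, recording the type and position of each item. There are at most $5\Delta n(T+s)$ positions for the root. For each of them there are at most $(4\cdot3\cdot D)^N$ descriptions of size $N$.

By Lemma 7, a description satisfying (2) is realised with probability at most

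$$\min(\rho^{N_b},\rho^{N_s})\le\rho^{(N_b+N_s)/2}\le e^{-chN/14w_0}.$$

Since $h=\lfloor\Delta^{1/10}\rfloor$, we have $12De^{-ch/14w_0}\le1/2$ for large $\Delta$. Therefore

$$p_{\rm fail}(T)\le5\Delta n(T+s)\sum_{N\ge s}2^{-N}=10\Delta n(T+s)2^{-s}.\qquad∎$$

## 5 Discussion

A decoder that cannot correct half of a stabiliser can nevertheless maintain a quantum memory for $e^{\Omega(\sqrt n)}$ cycles, with no periodic help from a stronger decoder. Compared with [2], the threshold is proved and sustainable, and it extends to both error types at constant rate. Compared with small-set-flip [8], the exponential local search becomes a majority vote. The price is a narrower noise model, and Proposition 3 shows that `flip` cannot in general avoid this price.

The result has three limits.

1. **It does not cover the cubic-lattice toric code**, whose factors are not expanders. We have not raised the 5.5% of [2] on that lattice, or decided whether it is sustainable. The higher number in Corollary 2(b) comes from placing each qubit in many low-weight checks. As in [2], it concerns one error type.
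2. **The degree $\Delta_0$ given by our estimates is enormous.** We make no claim about codes of practical degree.
3. **Rows and columns must be updated separately.** If the error consists of all the rows of one generator, a fully parallel update turns it into all the columns, and the next update turns it back. Oscillations of this kind motivated the schedule of [10].

It would be interesting to know how small the degrees can be. Another open question is whether the argument extends to codes of linear distance, where the product structure used in Lemma 4 is not available.

## Appendix A: Proof of Lemma 7

**Bursts.** Let $\pi$ be the probability that a burst centred at a given $x$ exists in a given noisy cycle. Write $d=d_x$ and $m=m_x$. We show that $\tau\pi\le e^{-c\Delta}$, using $\tau\le2\Delta^9p^{-\ell}$.

In case (i), put $\nu=wdp\le(1-\varepsilon)d/2$. The Chernoff bound gives

$$\tau\pi\le2\Delta^9\,p^{-\ell}\,(e\nu/m)^me^{-\nu}.$$

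The right side increases with $p$ while $\nu<m-\ell$, so we may set $p=(1-\varepsilon)/2w\ge1/(16\Delta)$. Then $p^{-\ell}=e^{o(\Delta)}$ and $m=(1-o(1))d/2$. Thus

$$\ln(\tau\pi)\le\tfrac d2\big(\varepsilon+\ln(1-\varepsilon)\big)+o(\Delta)\le-\varepsilon^2\Delta/4+o(\Delta).$$

In case (ii) we have $p>1/(4w_0)$, so $\tau=e^{o(\Delta)}$. For each of the three patterns, the fault parities on the checks of $x$ are independent. Each is odd with probability at most $(1-\eta)/2$. Hoeffding's inequality gives $\pi\le3\exp(-\eta^2\Delta/2+o(\Delta))$.

The van den Berg–Kesten–Reimer inequality [15] states that, in a finite product space, the probability that given events are all certified by pairwise disjoint sets of variables is at most the product of their probabilities. A burst certifies its own existence, and distinct selected bursts use disjoint fault variables. Summing over the at most $\tau$ noisy cycles available to each burst gives $(\tau\pi)^N$. This proves (a).

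**Stale generators.** We first show that, given the past, a noisy cycle is favourable for $(g,x_0)$ with probability at least $p^\ell/2$. Take $J$ as in Section 4.3. With probability at least $p^\ell$, the fault indicator of the column $(a,\beta)$ equals $\sigma_\beta+\mu$ for all $\beta\in J$. Condition on this event.

For a fixed row $x$ of $g$, the signs $(-1)^{\sigma_\beta+f_{x,\beta}+\mu}$ are independent, because different checks of $x$ have disjoint vicinity cells. For $\beta\in J$ the sign has mean

$$\eta'=(1-2p)^{w-2}(1-2q)\ge\eta .$$

In case (i) this inequality uses $(1-1/w)^{w-1}>1/3$. For $\beta\notin J$ the mean is $(-1)^{\sigma_\beta+\mu}(1-2p)\eta'$. These remaining means have a non-negative sum, by the choice of $\mu$ and $J$. The sum of all the signs therefore has mean at least $\ell\eta\ge9K$.

Condition (1) says exactly that this sum exceeds $8K$. By Hoeffding's inequality it fails for a given row with probability at most $e^{-K^2/4\Delta}$. There are at most $2\Delta$ rows, and $2\Delta e^{-K^2/4\Delta}\le1/2$. This proves the claim.

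Now take $N$ distinct (generator, epoch) pairs. We may assume that each epoch consists of $\tau$ noisy cycles, since the other epochs have no stale generators. Greedily choose at least $N/\Delta^7$ of the pairs so that generators in the same epoch are more than distance 6 apart. Fix a row for each, which can be done in at most $2\Delta$ ways per generator.

Given the past, the corresponding favourable events in any one cycle depend on disjoint sets of faults, so they are independent. The probability that all the pairs are stale is therefore at most

$$\big(2\Delta\,e^{-\tau p^\ell/2}\big)^{N/\Delta^7}\le e^{-\Delta N}.$$

Taking $c\le1$ proves (b). ∎

## Appendix B: The Code Families

We use three standard facts about random biregular bipartite graphs with fixed degrees at least 3, as the number of vertices grows.

1. For any $\delta>1$ there is $\gamma>0$ such that, with probability $1-o(1)$, every set $S$ containing at most a fraction $\gamma$ of a side of degree $d$ has at least $(d-\delta)|S|$ neighbours [16, Ch. 8].
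2. A $(3,\Delta)$-regular parity-check matrix with $\Delta>3$ has full row rank with probability $1-o(1)$ [16, Ch. 3].
3. The probability of having no multiple edges and no 4-cycles is bounded away from zero [17].

These properties can therefore be required simultaneously.

**Corollary 2(a).** Let $G$ be such a graph with degrees $\Delta$ and $2\Delta$. Take $G_1=G$, and obtain $G_2$ from $G$ by exchanging bits and constraints. The product is a quantum expander code of rate at least $1/5$ and distance $\Theta(\sqrt n)$ [7, 14]. It has $w=3\Delta$ and $s_0=\Theta(\sqrt n)$. Exchanging bits and constraints in both factors gives the decoding problem for $Z$ errors, which has the same form. Theorem 1(i) applies to both error types.

**Corollary 2(b).** Bipartite Ramanujan graphs exist for every degree $\Delta\ge3$ and infinitely many sizes [18]. They are connected and have second eigenvalue at most $2\sqrt{\Delta-1}$. Let the bits and constraints of $G_2$ be the vertices and edges of such a simple graph. A set $S$ with $|S|\le|B_2|\Delta^{-3/2}$ spans at most

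$$\Big(\sqrt{\Delta-1}+\frac{\Delta|S|}{2|B_2|}\Big)|S|\le\sqrt\Delta\,|S|$$

edges, which is the required expansion.

Let $G_1$ have bit degree $\Delta$, constraint degree 3 and $|B_1|=\Theta(|B_2|)$, and satisfy facts 1–3. Then $w=5$ and $s_0=\Theta(\sqrt n)$.

By fact 2 the classical code of $G_1$ is zero, so its transpose code has dimension $|C_1|-|B_1|$. By fact 1 with $\delta=1.4$, every small set of constraints has a bit adjacent to exactly one of them. The transpose code therefore has distance $d^T=\Theta(|C_1|)$. The code of $G_2$ is a repetition code of length $|B_2|$.

The product formulas for dimension and distance [14, 19] then give $|C_1|-|B_1|$ logical qubits, $X$ distance $|B_2|$ and $Z$ distance $d^T$. All three are $\Theta(\sqrt n)$, and Theorem 1(ii) applies. ∎
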